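\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\medskip\emph{#1}\smallskip}

\begin{document}
\title{Global Solutions of Quasi-linear Wave Equations with Radial Data of Bounded Quadratic Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence, uniqueness and stability of radial strong solutions of $u_{tt}=a^2(u)\Delta u$ in three space dimensions when the first derivatives of $ru$ are initially small in $V^2$, the space of functions of bounded quadratic variation. This norm is scale invariant and stays small for all time. The result covers small data in the critical Besov space, as well as data with jumps or with infinite energy. The exponent $2$ is optimal: if $a'(0)\ne0$, it fails in $V^p$ for every $p>2$, where arbitrarily small data can blow up in finite time.
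\end{abstract}

\section{Introduction}

We consider the quasi-linear wave equation
\begin{equation}\label{eq}
u_{tt}-a^2(u)\Delta u=0,\qquad (t,x)\in\mathbb R^{1+3},
\end{equation}
with radial initial data
\begin{equation}\label{data}
u(0,x)=f(r),\qquad u_t(0,x)=g(r),\qquad r=|x|.
\end{equation}
The function $a$ is smooth on an open interval containing $0$, and $a(0)>0$. After rescaling time, $a(0)=1$. The equation is invariant under $u\mapsto u(\lambda t,\lambda x)$, so the critical Sobolev index is $3/2$.

Small, smooth and localized data give global solutions. This was shown by Lindblad \cite{L92} in the radial case, by Alinhac \cite{A} without symmetry, and by Lindblad \cite{L08} for a larger class of equations. For general rough data, the local theory holds in $H^s\times H^{s-1}$ with $s>2$ and not below; see Smith and Tataru \cite{ST} and Lindblad \cite{L98}.

For radial data, Zhou and Lei \cite{ZL} proved global existence and uniqueness when $(f,g)$ is small in $H^2\times H^1$ and supported in the unit ball. The norm of their solution grows at most like a small power of $t$. Hidano, Wang and Yokoyama \cite{HWY} dropped the support condition, for more general equations, and obtained almost global existence. Wang \cite{W} proved local well-posedness and almost global existence for all $s>3/2$. In a remark following his Theorem 1.3, he raised the question whether small radial solutions of \eqref{eq} are global for $s>3/2$, or even in the critical space $\dot B^{3/2}_{2,1}$.

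We answer this question in a larger scale-invariant class, and show that the class is sharp in its natural scale. For a function $\phi$ on an interval and $1\le p<\infty$, put
\[
\|\phi\|_{V^p}=\sup|\phi|+\sup_{r_0<\dots<r_n}\Big(\sum_i|\phi(r_{i+1})-\phi(r_i)|^p\Big)^{1/p}.
\]
For bounded radial $f$ such that $rf$ is Lipschitz, define
\begin{equation}\label{norm}
\|(f,g)\|_{\cX^p}=\|(rf)'\|_{V^p(0,\infty)}+\|rg\|_{V^p(0,\infty)}.
\end{equation}
As in \cite{ZL}, rough solutions are defined by approximation. Below, $\epsilon_0>0$ is a small constant depending on $a$.

\begin{defn}\label{def}
A \emph{global strong solution} of \eqref{eq}--\eqref{data} is a function $u$ such that $ru_n\to ru$ locally uniformly, where the $u_n$ are smooth global radial solutions whose data satisfy $\|(f_n,g_n)\|_{\cX^2}\le3\epsilon_0$ and
\[
(rf_n)'\to(rf)',\qquad rg_n\to rg\qquad\text{in }L^1_{\rm loc}[0,\infty).
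\]
\end{defn}

\begin{thm}\label{main}
There are $\epsilon_0,C,\delta_0>0$, depending only on $a$, with the following property. If $\|(f,g)\|_{\cX^2}\le\epsilon\le\epsilon_0$, then \eqref{eq}--\eqref{data} has a unique global strong solution. It solves \eqref{eq} in the sense of distributions, and it is smooth if the data are. Moreover:

{\rm(i)} For all $t\in\mathbb R$,
\begin{equation}\label{unif}
\|(u(t),u_t(t))\|_{\cX^2}\le C\epsilon .
\end{equation}

{\rm(ii)} If $\tilde u$ is a second such solution, then for all $L>0$,
\begin{equation}\label{stab}
\sup_{2|t|+r\le L}\frac{|ru-r\tilde u|}{L}\le C\Big(\frac1L\int_0^L\big(|(rf-r\tilde f)'|+|rg-r\tilde g|\big)dr\Big)^{\delta_0}.
\end{equation}

{\rm(iii)} If also $(f,g)\in H^2\times H^1$, with norm of any size, then $(u,u_t)\in L^\infty_{\rm loc}(\mathbb R;H^2\times H^1)$. The quantity $\cE(t)=\|\Delta u(t)\|_{L^2}^2+\|\nabla u_t(t)\|_{L^2}^2$ satisfies
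\begin{equation}\label{grow}
\cE(t)\le C\cE(0)\big(1+|t|\,\cE(0)/\epsilon^2\big)^{C\epsilon}.
\end{equation}
\end{thm}

\begin{rem}
For radial functions and $s>3/2$,
\[
\|(f,g)\|_{\cX^2}\le C\|(f,g)\|_{\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}}\le C_s\|(f,g)\|_{H^s\times H^{s-1}}.
\]
Indeed, the map from $f$ to the odd extension of $rf$ preserves frequencies and, up to a constant, $L^2$ norms. It therefore suffices to apply the elementary inequality $\|\phi\|_{V^2}^2\le C\int|\phi\phi'|$ to each Littlewood--Paley piece. (The embedding $\dot B^{1/2}_{2,1}(\mathbb R)\subset V^2$ is classical \cite{P}.) So Theorem \ref{main} answers both forms of Wang's question. It also allows $g=\epsilon/|x|$, which has infinite energy, and $g=\epsilon\mathbf 1_{\{1<|x|<2\}}$, which is not in $H^{1/2}$.
\end{rem}

Since $V^p\subset V^2$ for $p\le2$, small data in these $\cX^p$ are covered too. No larger $p$ is possible. We state this for $a'(0)>0$; the other sign follows by changing $u$ to $-u$.

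\begin{thm}\label{sharp}
Let $a'(0)>0$. Let $\mathcal I=(u_-,u_+)$, with $u_-\ge-\infty$, be the largest interval containing $0$ on which $a>0$ and $a'>0$. For every $p>2$ and $\epsilon>0$ there is a continuous radial $g$, supported in $1\le|x|\le2$ and smooth off one sphere $|x|=\rho$, such that $\|(0,g)\|_{\cX^p}\le\epsilon$ and the following holds. The solution with data $(0,g)$ is smooth in the future domain of dependence of $\{|x|<\rho\}$, and there
\[
u(T_n,0)\to u_-\qquad\text{for an increasing sequence }T_n\le2.
\]
Each value $u(T_n,0)$ is also attained from $C_0^\infty$ data of $\cX^p$ norm at most $\epsilon$.
\end{thm}

Thus $u$ becomes unbounded in finite time if $a=1+\frac12\tanh u$, and the wave speed degenerates in finite time if $a^2=1+u$.

Uniqueness in Theorem \ref{main} is among strong solutions; we do not claim it among all distributional solutions. For Besov data, the norm that we propagate is \eqref{norm}, not the Besov norm. Estimate \eqref{grow} extends the second-order part of the growth bound of \cite{ZL}; we do not extend its first-order part.

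Several ideas come from earlier work. The weighted null derivatives of $ru$ are Lindblad's \cite{L92}, and the homotopy approach to stability follows \cite{ZL}. Null coordinates and the description of $u$ as an average of a derivative of $ru$ are central to Christodoulou's BV theory for the Einstein--scalar field system \cite{C}; see also \cite{LOY}. Our interaction functional is in the spirit of Glimm's \cite{G}, and the multiplier in Section 5 is of the local energy type used in \cite{HWY,W}. The new ingredient is an estimate for wave interactions at the level of quadratic variation, where Young's integral is not available.

Section 2 introduces the unknowns and states the main a priori estimate. Section 3 studies single characteristics, and Section 4 proves the estimate. In Section 5 we bound second derivatives and construct global smooth solutions. Section 6 proves stability and completes the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section 7.

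\section{A priori estimates}

We use the classical theory of smooth solutions (see \cite{HKM}): local existence, uniqueness in domains of dependence, smooth dependence on parameters, and continuation as long as $\partial u=(u_t,u_r)$ is bounded and $u$ stays in a compact subset of $\{a>0\}$. In Sections 2--6 the solutions are small. There we modify $a$ away from $0$ so that $\frac12\le a\le2$ and all derivatives of $a$ are bounded. Constants $C$ depend only on $a$ unless we say otherwise.

Let $u$ be a smooth radial solution. Then $v=ru$ solves $v_{tt}=a^2v_{rr}$. Put
\[
w=v_r,\quad z=v_t,\quad \sigma=\log r,\quad c=\sqrt{a(u)},\quad U=\int_0^u\sqrt a,\quad \kappa=\frac{a'(u)}{2a^{3/2}(u)},
\]
so that $dc=\kappa c\,dU$. The data of $w,z$ are $w_0=(rf)'$ and $z_0=rg$. Define
\begin{equation}\label{XY}
X=c(w-u)+\frac zc,\quad Y=c(w-u)-\frac zc,\quad R=U+X,\quad S=U+Y.
\end{equation}
Then $|X|+|Y|$ is comparable to $r|\partial u|$, and $X=Y=z=0$ on the axis $r=0$.

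We call the characteristics $dr/dt=a$ \emph{outgoing rays} and the characteristics $dr/dt=-a$ \emph{incoming rays}. Differentiating \eqref{XY} and using the equation for $v$, we find along outgoing rays
\begin{equation}\label{out}
\begin{gathered}
dz=a\,dw,\qquad dU=X\,d\sigma,\qquad dS=\kappa X^2d\sigma,\\
d(X/c)=2\,dw-\big(1+\kappa(X-Y)\big)(X/c)\,d\sigma,
\end{gathered}
\end{equation}
and along incoming rays
\begin{equation}\label{in}
\begin{gathered}
dz=-a\,dw,\qquad dU=Y\,d\sigma,\qquad dR=\kappa Y^2d\sigma,\\
d(Y/c)=2\,dw-\big(1+\kappa(Y-X)\big)(Y/c)\,d\sigma.
\end{gathered}
\end{equation}
We have $w=H(u,R)+Y/2c=H(u,S)+X/2c$, where $H(u,R)=u+(R-U(u))/2c(u)$. Since $H_u(0,0)=\frac12$, there is a fixed smooth function $\Phi$ near the origin such that, for small solutions,
\begin{equation}\label{Phi}
u=\Phi(w-Y/2c,R)=\Phi(w-X/2c,S).
\end{equation}

For an interval $K=[\alpha_0,\beta_0]$, the \emph{tent} $\cT(K)$ is the compact region bounded by the axis, the outgoing ray from $(t,r)=(\alpha_0,0)$ and the incoming ray to $(\beta_0,0)$. These two rays meet at its \emph{vertex}. We give a point of the tent the coordinates $\alpha\le\beta$, where $\alpha$ is the time at which its outgoing ray leaves the axis and $\beta$ is the time at which its incoming ray reaches the axis. Then $r_\alpha<0<r_\beta$. The identities $t_{\alpha\beta}=t_{\beta\alpha}$ and $z_{\alpha\beta}=z_{\beta\alpha}$ give
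\begin{equation}\label{mixed}
\begin{gathered}
r_{\alpha\beta}=\kappa(X+Y)\frac{r_\alpha r_\beta}{r},\qquad
\sigma_{\alpha\beta}=-\big(1-\kappa(X+Y)\big)\sigma_\alpha\sigma_\beta,\\
(cw_\beta)_\alpha=-c_\beta w_\alpha .
\end{gathered}
\end{equation}
These hold for any labelling of the rays. Time reversal exchanges the two families of rays, and also $X$ with $Y$ and $R$ with $S$.

A \emph{segment} is a piece of a ray. Its \emph{range} is the interval covered by the coordinate that varies along it, and its \emph{length} is the variation of $\sigma$ along it. The symbol $\Delta_J$ denotes the increment over $J$.

For $J\subset K$, let $o(J)$ be the supremum of $|\Delta_Jw|$ over all segments in $\cT(K)$, of either family, with range $J$. Define a measure $\mu$ on $K$ by
\[
\mu([\alpha_0,y])=\sup\sum_io(J_i)^2,
\]
where the $J_i$ are non-overlapping subintervals of $[\alpha_0,y]$. Since $w$ is smooth and $o$ is subadditive, the right side is continuous in $y$, so $\mu$ has no atoms. Appending $J$ to a family of intervals shows that
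\begin{equation}\label{control}
|\Delta_Jw|^2\le\mu(J)\qquad\text{on every segment with range }J.
\end{equation}
Our bootstrap assumption is
\begin{equation}\label{boot}
\mu(K)^{1/2}+\sup_{\cT(K)}\big(|u|+|X|+|Y|\big)\le\eta,
\end{equation}
where $\eta$ is below a small constant depending on $a$.

\begin{thm}\label{apriori}
Let $u$ be a smooth radial solution near a tent $\cT(K)$ with vertex $(t,r)=(0,\rho)$. Assume \eqref{boot} and $\|w_0\|_{V^2(0,\rho)}+\|z_0\|_{V^2(0,\rho)}\le\epsilon$. Then:

{\rm(a)} For non-overlapping intervals $J_i\subset K\cap[0,\infty)$ and any segments with ranges $J_i$,
\[
\sum_i\big|2\Delta_{J_i}w-\Delta_{J_i^\flat}(w_0+z_0)\big|^2\le C\eta^4.
\]
Here $J^\flat$ is the interval of initial radii of the incoming rays with $\beta\in J$.

{\rm(b)} The left side of \eqref{boot} is at most $C_1(\epsilon+\eta^2)$, where $C_1\ge1$ depends only on $a$.

{\rm(c)} On each time slice of the tent, $\|w\|_{V^2}+\|z\|_{V^2}\le C\eta$.
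\end{thm}

With $\eta=4C_1\epsilon$ and $\epsilon$ small, part (b) improves \eqref{boot} by a factor $2$.

\section{Properties of Characteristics}

In this section and the next we assume \eqref{boot}. All rays have speed $1+O(\eta)$, so
\begin{equation}\label{rab}
2r=(1+O(\eta))(\beta-\alpha).
\end{equation}
We fix $\theta=0.9$ and take $\eta$ so small that $|\kappa|(|X|+|Y|)\le0.1$.

\begin{lem}\label{strip}
{\rm(a)} If one moves along an incoming ray from radius $r'$ to radius $r>r'$, then $\sigma_\beta$ is multiplied by a factor between $(r'/r)^{1.1}$ and $(r'/r)^{0.9}$. The same holds for $|\sigma_\alpha|$ along outgoing rays.

{\rm(b)} A segment with range $J$, whose fixed coordinate is at distance $d$ from $J$, has length at most $C(|J|/d)^\theta$.

{\rm(c)} If two rays of one family pass through $(0,r_1)$ and $(0,r_2)$, where $r_1<r_2\le1$, and meet the axis at the ends of $J$, then
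\[
C^{-1}|J|^{1.1}\le r_2-r_1\le C|J|^{0.9}.
\]
\end{lem}

\begin{proof}
Part (a) follows from the equation for $\sigma_{\alpha\beta}$. If $|J|\ge d$, then (b) follows from \eqref{rab}. If $|J|\le d$, compare with the segment of the same family and range that has $d=|J|$. Its length is $\log2+O(\eta)$, so (a) shows that the length of the given segment lies between $C^{-1}(|J|/d)^{1.1}$ and $C(|J|/d)^{0.9}$.

For (c), take the segment of the other family that joins $(0,r_1)$ to the second ray. Its radial extent is comparable to $r_2-r_1$, and $d$ is comparable to $r_1$. If $|J|\le d$, use the two-sided bound just proved. Otherwise $r_2-r_1$ is comparable to $|J|$, by \eqref{rab}.
\end{proof}

\begin{lem}\label{avg}
We have
\begin{equation}\label{Xpt}
X(\alpha,\beta)^2\le C\int_\alpha^\beta\Big(\frac{y-\alpha}{\beta-\alpha}\Big)^\theta d\mu(y).
\end{equation}
On an outgoing segment with range $J$, if $X=X_1$ at its inner end, then
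\begin{equation}\label{flux}
\sup X^2+\int X^2d\sigma\le C\big(X_1^2+\mu(J)\big).
\end{equation}
The same bound holds for $Y$ on incoming segments. In a subtent $\cT(K')$, the quantities $|X|,|Y|,|z|$ and the oscillations of $u,w,R,S$ are at most $C\mu(K')^{1/2}$.
\end{lem}

\begin{proof}
Let $J=[\beta_1,\beta_2]$ and $\beta\in J$, and suppress $\alpha$. The last equation of \eqref{out} gives
\[
\frac Xc(\beta)=k(\beta_1)\frac Xc(\beta_1)+2\int_{\beta_1}^\beta k\,dw,
\]
where $k$ is increasing, $k(\beta)=1$ and $0\le k(y)\le(r(y)/r(\beta))^\theta$. The integral equals $\int(w(\beta)-w(y))\,d\pi(y)$, where $\pi=k(\beta_1)\delta_{\beta_1}+dk$ is a probability measure. By Jensen's inequality and \eqref{control}, its square is at most
\[
\int\mu([y,\beta])\,d\pi(y)=\int_{\beta_1}^\beta k\,d\mu.
\]
Letting $\beta_1\to\alpha$ gives \eqref{Xpt}. Integrating in $d\sigma(\beta)$ and using Fubini's theorem gives \eqref{flux}. Finally, every point of $\cT(K')$ is joined to the vertex by two segments. This bounds the oscillation of $w$, and \eqref{XY} gives the rest.
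\end{proof}

The next lemma replaces Young's inequality. It works because $u$ is a function of $w$, up to terms that have bounded variation or lie in $L^2(d\sigma)$.

\begin{lem}\label{mult}
Let $\Psi$ be $a$ or $\sqrt a$, and let $u_*$ be a value of $u$ in $\cT(K')$. On any segment in $\cT(K')$ with range $I$,
\[
\Big|\int\big(\Psi(u)-\Psi(u_*)\big)\,dw\Big|\le C\mu(K')^{1/2}\mu(I)^{1/2}.
\]
In particular, $\int\Psi(u)\,dw=\Delta_Iw+O(\eta\mu(I)^{1/2})$.
\end{lem}

\begin{proof}
By symmetry and continuity, we may take an incoming segment that does not touch the axis. Parametrize it by $\sigma\in[\sigma_1,\sigma_2]$, and write $m=\mu(K')^{1/2}$ and $n=\mu(I)^{1/2}\le m$. Define $\bar w$ by
\[
d\bar w=(w-\bar w)\,d\sigma,\qquad \bar w(\sigma_1)=w(\sigma_1),
\]
and put $y=w-\bar w$. Then $dy=dw-y\,d\sigma$, so the proof of Lemma \ref{avg} gives
\[
\sup|y|+\|y\|_{L^2(d\sigma)}+\sup|\bar w-w(\sigma_1)|\le Cn.
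\]
We also know that $\|Y\|_{L^2(d\sigma)}\le Cm$. By \eqref{in}, it follows that $\int|dR|\le Cm^2$.

Split $dw=dy+d\bar w$. Integrating by parts and using $|du|\le C|Y|\,d\sigma$, we see that $dy$ contributes $O(mn)$. In the term with $d\bar w=y\,d\sigma$, replace $u$ by $\Phi(\bar w,R)$. By \eqref{Phi}, the error is at most $C\int(|Y|+|y|)|y|\,d\sigma\le Cmn$. What remains is
\[
\int G_s(\bar w,R)\,d\bar w=\big[G(\bar w,R)\big]_{\sigma_1}^{\sigma_2}-\int G_R(\bar w,R)\,dR,
\]
where
\[
G(s,R)=\int_{w(\sigma_1)}^s\big(\Psi(\Phi(s',R))-\Psi(u_*)\big)\,ds'.
\]
Along the segment, $|G|\le Cmn$ and $|G_R|\le Cn$. This proves the lemma.
\end{proof}

\section{Interaction of Waves}

In this section we prove Theorem \ref{apriori}. The change in a wave with range $J$ depends on the part of $\mu$ near $J$. A single concentrated jump can be near arbitrarily many intervals $J$, so a bound by the nearby mass cannot be summed. We therefore use a functional that is small when the mass is concentrated near one point:
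\[
\cQ(K')=\iint_{K'\times K'}\Big(\frac{|x-y|}{|K'|}\Big)^\theta d\mu(x)\,d\mu(y).
\]

\begin{lem}\label{block}
Let $I\subset K$ be an interval and $\beta\in K$. Put $\ell=\beta-\min I$ and $K'=[\beta-\ell,\beta]$, and suppose that $\beta-\max I\ge\ell/8>0$. Let $m\ge0$, and let $\psi\in C^1(I)$ satisfy
\[
|\psi(\alpha)|\le|X(\alpha,\beta)|+m,\qquad |d\psi|\le\big(\mu(K')^{1/2}+m\big)\,d\nu,
\]
where $\nu$ is a measure on $I$ with $\nu([x,y])\le C((y-x)/\ell)^\theta$. Then
\[
\Big|\int_I\psi(\alpha)\,w_\alpha(\alpha,\beta)\,d\alpha\Big|\le C\big(\cQ(K')^{1/2}+\eta m\big).
\]
\end{lem}

\begin{proof}
By averaging with respect to $\mu$, choose $x\in K'$ so that the number $b\ge0$ given by
\[
b^2=\int_{K'}(|y-x|/\ell)^\theta d\mu(y)
\]
satisfies $\mu(K')b^2\le\cQ(K')$. Note that $b\le\eta$. Let $x^*$ be the point of $I$ nearest to $x$. For $y\in I$, both $|y-x^*|$ and $|x-x^*|$ are at most $|y-x|$. In particular, $(|x-x^*|/\ell)^\theta\mu(I)\le b^2$. Hence \eqref{Xpt} gives
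\[
X(x^*,\beta)^2\mu(I)\le C\Big(b^2+\mu(K')\frac{|x-x^*|^\theta}{\ell^\theta}\Big)\mu(I)\le C\mu(K')b^2.
\]
So $\psi(x^*)\Delta_Iw$ obeys the desired bound.

For $s\in I$, let $I_s$ be the component of $I\setminus\{s\}$ that does not contain $x^*$. By Fubini's theorem and \eqref{control},
\[
\Big|\int_I\big(\psi-\psi(x^*)\big)\,dw\Big|\le\big(\mu(K')^{1/2}+m\big)\int_I\mu(I_s)^{1/2}d\nu(s).
\]
The last integral is at most $Cb$ by the Cauchy--Schwarz inequality, because
\[
\int_I\mu(I_s)\,d\nu(s)\le C\int_I(|y-x^*|/\ell)^\theta d\mu(y)\le Cb^2.\qedhere
\]
\end{proof}

For $J=[\beta_1,\beta_2]$ and $\alpha\le\beta_1$, write $W_J(\alpha)=w(\alpha,\beta_2)-w(\alpha,\beta_1)$ and $m_J=\mu(J)^{1/2}$. We claim that, for every family of non-overlapping intervals $J$,
\begin{equation}\label{key}
\sum_J\sup_\alpha|W_J(\alpha)-W_J(\beta_1)|^2\le C\eta^4.
\end{equation}
Errors of size $O(\eta m_J)$ are harmless, since $\sum_Jm_J^2\le\eta^2$. For fixed $\alpha$, we cut $[\alpha,\beta_1)$ into the intervals
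\[
I_j=\big[\beta_1-2^{j+1}|J|,\ \beta_1-2^j|J|\big]\cap[\alpha,\beta_1],\qquad j\in\mathbb Z,
\]
and treat $j\ge0$ and $j<0$ separately.

\step{Step 1. The far zone.}

Let $\alpha\le\alpha_J:=\beta_1-|J|$. By Lemma \ref{mult}, $W_J$ differs from $\int_Jcw_\beta\,d\beta$ by $O(\eta m_J)$. So \eqref{mixed} gives
\[
|W_J(\alpha)-W_J(\alpha_J)|\le C\eta m_J+\sum_{j\ge0}\int_J\Big|\int_{I_j}c_\beta w_\alpha\,d\alpha\Big|\,d\beta .
\]
Here $c_\beta=\kappa cX\sigma_\beta$. Along an incoming ray, $|d(\kappa cX)|\le C|Y||d\sigma|$ and $|d\sigma_\beta|\le C\sigma_\beta|d\sigma|$. Hence Lemma \ref{block} applies on $I_j$ to
\[
\psi=\frac{c_\beta}{C\sigma_\beta(\max I_j,\beta)},
\]
with $m=0$ and $d\nu=|d\sigma|$. The condition on $\nu$ is Lemma \ref{strip}(b). The same lemma gives $\int_J\sigma_\beta(\max I_j,\beta)\,d\beta\le C2^{-j\theta}$. Therefore
\[
|W_J(\alpha)-W_J(\alpha_J)|\le C\eta m_J+C\sum_{j\ge0}2^{-j\theta}\cQ_{J,j}^{1/2},
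\]
where $\cQ_{J,j}=\cQ\big([\beta_1-2^{j+1}|J|,\beta_2]\big)$ and $\mu$ is extended by zero outside $K$.

Fix $j$ and $x\ne y$. The pair $(x,y)$ contributes to $\cQ_{J,j}$ only if $2^j|J|\ge|x-y|/3$. For each dyadic size of $|J|$, it contributes for at most $C2^j$ intervals $J$. Summing a geometric series over the sizes, we get $\sum_J\cQ_{J,j}\le C2^j\eta^4$. Since $\theta>1/2$, Minkowski's inequality bounds the contribution of the far zone to \eqref{key}.

\step{Step 2. The near zone.}

Now let $\alpha_J\le\alpha<\beta_1$, and put $N=[\alpha,\beta_1]$. Define
\[
\cQ_J=\iint_{\alpha_J\le x<y\le\beta_1}\Big(\frac{y-x}{\beta_1-x}\Big)^\theta d\mu(x)\,d\mu(y).
\]
Fix $x<y$. For the intervals $J$ to which this pair contributes, $\beta_2-x\ge2(\beta_1-x)\ge2(y-x)$. So the numbers $\beta_1-x$ at least double from one such interval to the next. Hence $\sum_J\cQ_J\le C\eta^4$, and it suffices to prove
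\begin{equation}\label{near}
|\Delta_NW_J|\le C\eta m_J+C\cQ_J^{1/2}.
\end{equation}

Let $a_*$ be the value of $a(u)$ at the axis point $(\beta_1,\beta_1)$, and let $I\subset N$ be an interval. Computing $\Delta_I\Delta_Jz$ in two ways, we find
\[
2a_*\Delta_IW_J=-\Delta_I\int_J(a-a_*)\,dw-\Delta_J\int_I(a-a_*)\,dw.
\]
By Lemma \ref{mult} in $\cT([\alpha,\beta_2])$, the first term on the right is $O(\eta m_J)$, and
\begin{equation}\label{light}
|\Delta_IW_J|\le C\eta m_J+C\mu(N)^{1/2}\mu(I)^{1/2}.
\end{equation}
Choose $j^*$ maximizing $\mu_j=\mu(I_j)$, and let $I^*=I_{j^*-1}\cup I_{j^*}\cup I_{j^*+1}$. If $|i-j^*|\ge2$, then $\mu(N)\le4\sum_{j:|j-i|\ge2}\mu_j$. Consequently
\[
\mu(N)\,\mu(N\setminus I^*)\le4\sum_{|i-j|\ge2}\mu_i\mu_j\le C\cQ_J.
\]
So \eqref{light} handles the components of $N\setminus I^*$, of which there are at most two.

It remains to treat $I^*$. Put $\psi=a(u(\cdot,\beta_2))-a(u(\cdot,\beta_1))$. Then
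\[
\Delta_J\int_{I^*}(a-a_*)\,dw=\int_{I^*}\psi\,dw(\cdot,\beta_1)+\int_{I^*}\big(a(u(\cdot,\beta_2))-a_*\big)\,dW_J.
\]
The segments with range $I^*$ on the rays $\beta_1$ and $\beta_2$ have bounded length, so $a(u)$ has variation $O(\eta)$ on them. Since $|W_J|\le m_J$, integration by parts shows that the last integral is $O(\eta m_J)$.

To bound $\psi(x)$, apply the second formula in \eqref{Phi} on the outgoing segment $\{x\}\times J$. Together with $dS=\kappa X^2d\sigma$ and \eqref{flux}, it gives
\[
|\psi(x)|\le C\big(|X(x,\beta_1)|+m_J\big).
\]
Put $K'=[\min I^*,\beta_1]$. By Lemma \ref{avg}, $|d\psi|\le C(\mu(K')^{1/2}+m_J)\,d\nu$, where $\nu$ is the sum of the measures $|d\sigma|$ on the two rays. Thus Lemma \ref{block} applies to $\psi/C$, with $\beta=\beta_1$ and $m=m_J$. Since $\cQ(K')\le2\cQ_J$, this proves \eqref{near}, and hence \eqref{key}.

\step{Step 3. Comparison with the data.}

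By time reversal, the analogue of \eqref{key} holds for incoming segments. Consider the two segments with range $J$ that touch the axis. They meet at the vertex of $\cT(J)$, and $z=0$ at their ends on the axis. So $\int_Ja\,dw$ is the same on both. By Lemma \ref{mult}, the two values of $\Delta_Jw$ differ by $O(\eta m_J)$. It therefore suffices to prove (a) for one segment with each range $J$.

Let $J^\flat=[r_1,r_2]$. Go from $(0,r_1)$ to $(0,r_2)$ along an outgoing segment with range $J$, and then along an incoming segment, whose range we call $I$. On these two segments, $d(w+z)$ equals $(1+a)\,dw$ and $(1-a)\,dw$ respectively. By Lemma \ref{mult},
\[
\Delta_{J^\flat}(w_0+z_0)=2\Delta_Jw+O\big(\eta m_J+\eta\mu(I)^{1/2}\big).
\]
The intervals $I$ belonging to different $J$ do not overlap. This proves (a).

Combining (a) with its time reverse, and splitting any interval that contains $0$, we get $\mu(K)^{1/2}\le C(\epsilon+\eta^2)$. Since $|f(0)|\le\epsilon$, Lemma \ref{avg} gives (b). For (c), join consecutive points of a time slice by two segments as above, and use \eqref{control} and Lemma \ref{mult}. The proof of Theorem \ref{apriori} is complete.

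\section{Second Derivatives and Global Smooth Solutions}

\begin{lem}\label{second}
Under the assumptions of Theorem \ref{apriori}, $\sup_{\cT(K)}|\partial w|$ is bounded in terms of $\rho$, $\eta$ and $\sup_{r\le\rho}|\partial w(0,r)|$. Moreover, if $E(t)$ is the integral of $|\partial w|^2dr$ over the time slice of the tent, then
\[
E(t)\le CE(0)\big(1+|t|E(0)/\eta^2\big)^{C\eta}.
\]
\end{lem}

\begin{proof}
We may take $t\ge0$ and assume that $\partial w$ does not vanish identically. Put $P=R_\beta/r_\beta$ and $Q=S_\alpha/r_\alpha$. By \eqref{out} and \eqref{in},
\[
P=2c\Big(w_r+\frac{w_t}a\Big)+\frac{\kappa XY}r,\qquad Q=2c\Big(w_r-\frac{w_t}a\Big)+\frac{\kappa XY}r.
\]
In particular, $P=-Q$ on the axis. The same equations and \eqref{mixed} give
\[
R_{\alpha\beta}=(\kappa Y^2\sigma_\alpha)_\beta=O(X^2+Y^2)\,\sigma_\alpha\sigma_\beta,
\]
and similarly for $S_{\alpha\beta}$. Hence
\begin{equation}\label{PQ}
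\begin{aligned}
|P_t-aP_r|&\le C|\partial u|\,(|P|+|\partial u|),\\
|Q_t+aQ_r|&\le C|\partial u|\,(|Q|+|\partial u|).
\end{aligned}
\end{equation}
From $r^2u_r=\int_0^rr'w_r\,dr'$ and $ru_t=\int_0^rw_t\,dr'$ we get
\begin{equation}\label{hardy}
|\partial u|\le\frac Cr\int_0^r|\partial w|\,dr'.
\end{equation}
Note also that $|XY|/r\le C\eta|\partial u|$. So, by Hardy's inequality, on any interval $[0,\delta]$ the norms of $(P,Q)$ and of $\partial w$ are comparable, and they dominate that of $\partial u$. This holds in $L^\infty$, in $L^2(dr)$ and in $L^2(r^{-1/2}dr)$.

\step{Step 1. The pointwise bound.}

Let $N_\delta$ be the supremum of $|P|+|Q|$ over $r\le\delta$, $t\ge0$, and let $N_{\rm in}$ be its supremum at $t=0$. Choose $\delta$ with $\delta N_\delta=\eta$. Then $|\partial u|\le C\eta/\max(r,\delta)$.

From a point with $r\le\delta$, follow either ray back to $t=0$, reflecting at the axis if necessary. Any outgoing part of this path lies in $r\le\delta$. Integrating \eqref{PQ} along the path gives
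\begin{align*}
N_\delta&\le C\Big(1+\frac\rho\delta\Big)^{1/2}N_{\rm in}+C\int_0^\infty\Big(1+\frac r\delta\Big)^{1/2}\frac{\eta^2\,dr}{\max(r,\delta)^2}\\
&\le C(1+\rho N_\delta/\eta)^{1/2}N_{\rm in}+C\eta N_\delta .
\end{align*}
This bounds $N_\delta$, and hence $|\partial u|\le CN_\delta$ on the whole tent. Gronwall's inequality in \eqref{PQ} then bounds $P$ and $Q$ everywhere.

\step{Step 2. The energy bound.}

Fix $T>0$. Let $E_\delta=\sup_{0\le t\le T}\int_{r\le\delta}(P^2+Q^2)\,dr$, and now choose $\delta$ with $\delta E_\delta=\eta^2$. By \eqref{boot} and \eqref{hardy},
\[
|\partial u|\le C\eta\,\omega,\qquad \omega(r)=\min\{r^{-1},(r\delta)^{-1/2}\}.
\]
For a large constant $A$, put
\[
\phi(r)=\exp\Big(A\eta\int_0^{\min(r,T)}\omega\Big),\qquad e=\phi P^2+\phi^{-1}Q^2.
\]
For small $\eta$ we have $\phi\le2\max(1,r/\delta)^{A\eta}$ and $\phi\le\phi_*:=2(1+T/\delta)^{A\eta}$.

Multiply the two equations in \eqref{PQ} by $\phi P$ and $\phi^{-1}Q$, and integrate over the slice. The boundary terms cancel on the axis and have a good sign at the outer boundary. We obtain
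\[
\frac d{dt}\int e\,dr+\frac{A\eta}2\int_{r<T}\omega e\,dr\le C\eta\int\omega e\,dr+C\eta\int\omega\phi|\partial u|^2dr,
\]
with $C$ independent of $A$. By Hardy's inequality, the part $r\le\delta$ of the last term is bounded by a multiple of the term before it. For the part $r>\delta$, Lemma \ref{avg} gives, at fixed $r$,
\[
\int|\partial u|^2dt\le Cr^{-2}\int\mu([t-2r,t+2r])\,dt\le C\eta^2/r.
\]
So the time integral of that part is at most $C\eta^3/\delta=C\eta E_\delta$.

Fix $A$ large enough to absorb the region $r<T$, and use $\omega\le1/T$ for $r>T$. Gronwall's inequality gives
\[
\int e\,dr\le C\phi_*E(0)+C\eta E_\delta,\qquad 0\le t\le T.
\]
Hence $E_\delta\le C\phi_*E(0)$ and $E(T)\le C\phi_*^2E(0)$. Finally,
\[
T/\delta=TE_\delta/\eta^2\le C(1+T/\delta)^{1/2}\,TE(0)/\eta^2,
\]
so $1+T/\delta\le C(1+TE(0)/\eta^2)^2$. The lemma follows.
\end{proof}

We now show that smooth radial data with $\|(f,g)\|_{\cX^2}\le\epsilon\le3\epsilon_0$ have a global smooth solution, which satisfies \eqref{boot} with $\eta=4C_1\epsilon$ on every tent with vertex on $t=0$.

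First, smooth compactly supported radial data with $|\partial w|\le B$ have lifespan at least $1/(CB)$. Indeed, $w_{tt}=(a^2w_r)_r$ gives
\[
(\partial_t\mp a\partial_r)(w_t\pm aw_r)=O(|\partial u||\partial w|),
\]
and $w_r=0$ on the axis. By \eqref{hardy}, $\sup|\partial w|$ satisfies a Riccati inequality, and it controls $\sup|\partial u|$.

Let $\rho^*$ be the supremum of those $\rho$ for which a smooth solution exists near the tent with vertex $(0,\rho)$ and satisfies \eqref{boot}. Local existence gives $\rho^*>0$. Suppose that $\rho^*<\infty$. By Lemma \ref{second}, $\partial w$ is bounded on the union $\cT^*$ of these tents.

Assume that $u$ has been continued to a neighbourhood of $\overline{\cT^*}\cap\{0\le t\le t_1\}$; this is true for $t_1=0$. Restrict $(v,v_t)$ at time $t_1$ to an interval slightly longer than the slice of $\cT^*$. Extend it to smooth compactly supported data with $|\partial w|\le B$, where $B$ is independent of $t_1$. The solution with these data agrees with $u$ in $\cT^*$ and continues it up to time $t_1+1/(CB)$. After finitely many steps in both time directions, $u$ is smooth near $\overline{\cT^*}$.

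For this fixed smooth solution, the left side of \eqref{boot} is continuous in $\rho$. By Theorem \ref{apriori}(b), it is at most $\eta/2$ for $\rho<\rho^*$. So \eqref{boot} holds beyond $\rho^*$, a contradiction. The tents exhaust space-time, so the solution is global. Theorem \ref{apriori}(c) and Lemma \ref{second} give \eqref{unif} and \eqref{grow} for it.

\section{Stability of Strong Solutions}

We first prove \eqref{stab} for smooth data of norm at most $3\epsilon_0$. By scaling and time reversal, we may take $L=1$ and $t\ge0$. Join the two sets of data by a line segment, with parameter $\lambda\in[0,1]$. All the corresponding solutions are global and satisfy \eqref{boot} with $\eta=12C_1\epsilon_0$. We work in the part $t\ge0$ of the tent with vertex $(0,1)$. This part contains the set $2t+r\le1$.

Label each incoming ray by its initial radius $\zeta$. Label an outgoing ray by $\xi=-r_0$ if it starts from $(0,r_0)$, and by $\xi=\zeta$ if it is the reflection of the incoming ray $\zeta$. These coordinates are smooth, as one sees by extending $u$ evenly in $r$. A dot denotes $\partial_\lambda$ at fixed $(\xi,\zeta)$. Put $m=\partial_\lambda\log r_\zeta$. On $t=0$ we have $r=\zeta$ and $r_\zeta=\frac12$, so $\dot r=m=0$ there.

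A \emph{block} is a segment $B$ of length $s(B)\le1$. In estimates on a block, $r$ denotes its outer radius, and norms are taken with respect to $|d\sigma|$. We write $\mu_B=\mu(K')$, where $\cT(K')$ is the smallest tent containing $B$. Fix $\gamma=1/10$.

\step{Step 1. The data.}

Let $e=|\dot w_0|+|\dot z_0|+|\dot f|$ and $\Lambda=\int_0^1(|\dot w_0|+|\dot z_0|)\,dr\le1$. We regard $e$ as a function of $\zeta$ on outgoing blocks, and of $|\xi|$ on incoming blocks. We claim that
\begin{equation}\label{D}
|\dot f(r)|\le Dr^{-\gamma},\qquad \|e\|_{L^4(B)}\le Dr^{-\gamma/2},\qquad\text{where } D=C\Lambda^{\delta_0}
\end{equation}
for some absolute $\delta_0>0$.

Since $\dot f(r)=\int_0^1\dot w_0(sr)\,ds$, we have $|\dot f|\le\min(1,\Lambda/r)$. This gives the first bound. It also follows that $\|e\|_{L^1(0,1)}\le C\Lambda^\gamma$ and $\|e\|_{V^2}\le1$. Divide $(0,1]$ into equal intervals of length $h$ comparable to $\Lambda^{\gamma/2}$. On each of them, $e\le C\Lambda^\gamma/h+\operatorname{osc}e$, and the fourth powers of these oscillations have sum at most $1$. By Lemma \ref{strip}(b) and (c), the rays starting from one interval meet a block in length at most
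\[
C\min\{1,(h^{0.9}/r)^\theta\}\le C(h^{0.9}/r)^{2\gamma}.
\]
Hence $\|e\|_{L^4(B)}\le C\Lambda^{\gamma/2}+C(h^{0.9}/r)^{\gamma/2}$, which proves \eqref{D}.

Now define the following quantities, which are finite by smoothness:
\begin{gather*}
M_1=\sup r^\gamma|\dot U|,\qquad M_2=\sup r^\gamma|\dot\sigma|,\\
M_3=\sup_Br^\gamma\|\dot S\|_{L^4(B)},\qquad M_4=\sup_Br^\gamma\frac{|\Delta_B\dot\sigma|}{s(B)^{2/3}}.
\end{gather*}
The last two suprema are over incoming blocks. Put
\[
M=M_1+M_2+M_3+M_4,\qquad M'=D+M_1+M_3+\eta M.
\]
Our goal is to show that $M\le CD$.

\step{Step 2. Incoming rays.}

We use Young's inequality \cite{Y}: on an interval of length $s$,
\[
\Big|\int\phi\,d\psi\Big|\le C\|\phi\|_{V^2}\,[\psi]_{C^{2/3}}\,s^{2/3}.
\]
By \eqref{in}, \eqref{control} and Lemma \ref{avg}, the $V^2$ norms of $X$ and $Y$ on an incoming block are at most $C\mu_B^{1/2}$. Since $Y=S-U$,
\begin{equation}\label{dR}
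|\Delta_B\dot R|=\Big|\int_B\partial_\lambda(\kappa Y^2)\,d\sigma+\int_B\kappa Y^2\,d\dot\sigma\Big|\le CM\mu_B^{1/2}r^{-\gamma}.
\end{equation}
Summing over blocks of unit length from the initial slice gives
\begin{equation}\label{Rdot}
|\dot R|\le Ce(\zeta)+C\eta Mr^{-\gamma}.
\end{equation}
By \eqref{mixed}, $d\log r_\zeta=\kappa(X+Y)\,d\sigma$ along incoming rays. The same argument, together with \eqref{Rdot}, gives
\begin{equation}\label{m}
\begin{aligned}
|\Delta_Bm|&\le C\big(e(\zeta)+M'r^{-\gamma}\big)s(B)^{2/3},\\
|m|&\le Ce(\zeta)(1+|\log r|)+CM'r^{-\gamma}.
\end{aligned}
\end{equation}
By \eqref{D}, it follows that on outgoing blocks
\begin{equation}\label{L4}
\|\dot R\|_{L^4(B)}\le C(D+\eta M)r^{-\gamma},\qquad \|m\|_{L^4(B)}\le CM'r^{-\gamma}.
\end{equation}

\step{Step 3. Outgoing rays.}

Along an outgoing ray, $d\dot r=m\,dr$ and $d(rU)=R\,dr$. The ray starts either on the axis or at a point $(0,r_0)$, where $\dot r=0$ and $|\dot U|\le CDr_0^{-\gamma}$. So \eqref{L4} gives
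\begin{equation}\label{M12}
M_2\le CM',\qquad M_1\le C(D+\eta M).
\end{equation}
From $dS=\kappa X^2d\sigma$ we get, on an outgoing block,
\[
|\Delta_B\dot S|\le C\mu_B^{1/2}\int_B\big(|\dot R|+|\dot U|+|m|+|\dot\sigma|\big)\,d\sigma\le C(D+M)\mu_B^{1/2}r^{-\gamma}.
\]
On the axis, $\dot S=\dot R$. Summing this bound and \eqref{dR} along the reflected ray back to $t=0$, we find
\[
|\dot S|\le Ce(|\xi|)+C(D+M)\sum_{\ell\le8,\ \ell\text{ dyadic}}\ell^{-\gamma}\mu([\alpha-\ell,\alpha+\ell])^{1/2}.
\]
On an incoming block, Fubini's theorem and Lemma \ref{strip}(b) give
\[
\int_B\mu([\alpha-\ell,\alpha+\ell])^2\,|d\sigma|\le C\eta^4\min\{1,(\ell/r)^\theta\}.
\]
Since $\gamma<\theta/4$, the sum over $\ell$ has $L^4(B)$ norm at most $C\eta r^{-\gamma}$. Thus
\begin{equation}\label{M3}
M_3\le C(D+\eta M).
\end{equation}

\step{Step 4. Two nearby outgoing rays.}

We show that $M_4\le CM'$. Let $B$ be an incoming block of length $s$, at radius $r$ on the ray $\zeta$. If $s\ge1/10$, the bound for $M_2$ suffices.

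Otherwise, slide $B$ backwards between the two outgoing rays through its ends. This gives blocks $B'$, of length $s'$ and radius $r'$, on the rays $\zeta'\le\zeta$. Stop at the first block $B''$ that has length $s''=1/10$ or touches $t=0$, and call its radius $r''$. By Lemma \ref{strip}(a),
\[
(s')^{2/3}\le Cs^{2/3}(r/r')^{3/4}.
\]

We have $|\Delta_{B''}\dot r|\le CM'(r'')^{1-\gamma}(s'')^{2/3}$. If $s''=1/10$, this follows from \eqref{M12}. In the other case, $\dot r=0$ at the outer end of $B''$. The inner end is joined to $t=0$ by an outgoing segment of length at most $Cs''$, and we apply \eqref{L4} and H\"older's inequality on that segment.

Next, $\frac d{d\zeta'}\Delta_{B'}\dot r=\Delta_{B'}(mr_\zeta)$ and $|\Delta_{B'}\log r_\zeta|\le Cs'$. So \eqref{m} and \eqref{D} give
\begin{align*}
|\Delta_B\dot r|&\le|\Delta_{B''}\dot r|+C\int_{r''}^r\big(e(\zeta')(1+|\log r'|)+M'(r')^{-\gamma}\big)(s')^{2/3}\,dr'\\
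&\le CM's^{2/3}r^{1-\gamma}.
\end{align*}
Here we used $\gamma+3/4<1$. Since $\dot\sigma=\dot r/r$, this and \eqref{M12} prove $M_4\le CM'$.

\step{Step 5. Proof of Theorem \ref{main}.}

By \eqref{M12} and \eqref{M3}, $M'\le C(D+\eta M)$. Hence $M\le C(D+\eta M)$, and so $M\le CD$.

Along an incoming ray, $dt=-dr/a$. Differentiate in $\lambda$, integrate the term $d\dot r/a$ by parts, and use $|da|\le C\eta|dr|/r$. This gives $|\dot t|\le CD$. The derivative of $v$ in $\lambda$ at fixed $(t,r)$ is
\[
\dot v-z\dot t-w\dot r=r\dot u+(u-w)\dot r-z\dot t=O(D).
\]
Integrating in $\lambda$ proves \eqref{stab} for smooth data.

Now let $\|(f,g)\|_{\cX^2}\le\epsilon\le\epsilon_0$. Extend $w_0$ evenly and $z_0$ oddly, and convolve with an even smooth approximate identity. This gives smooth radial data of norm at most $3\epsilon$, converging as in Definition \ref{def}. By \eqref{stab}, the functions $v_n=ru_n$ converge locally uniformly, and every sequence allowed in Definition \ref{def} has the same limit. This proves existence, uniqueness and (ii).

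The functions $w_n(t)$ and $z_n(t)$ are bounded in $V^2$, which embeds compactly in $L^1_{\rm loc}$. By the equation, they are weakly equicontinuous in $t$ on $r>0$. So they converge in $C_tL^1_{\rm loc}$. Hence $u$ attains its data, and \eqref{unif} passes to the limit. Since $|\partial u_n|\le C\epsilon/r$, we also have $\partial u_n\to\partial u$ in $L^2_{\rm loc}(\mathbb R^{1+3})$. Therefore
\[
u_{tt}-\nabla\cdot(a^2\nabla u)+2aa'|\nabla u|^2=0
\]
in the sense of distributions, which is \eqref{eq}.

In case (iii), $\cE=4\pi\int_0^\infty(w_r^2+z_r^2)\,dr$, and the convolution does not increase $\cE(0)$. So \eqref{grow} follows by lower semicontinuity. Integrating $u_{tt}=a^2\Delta u$ in time bounds $u$ and $u_t$ in $L^2$ on finite time intervals. This completes the proof.

\section{Breakdown for $p>2$}

We no longer modify $a$. By \eqref{in}, $R$ loses the amount $\int\kappa Y^2|d\sigma|$ on its way to the axis. We show that a sharp step of height $h$ in the data causes a loss comparable to $h^2$, and that the losses from successive steps add up.

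Take data $(0,z_0/r)$, so that $U=0$ and $R=-S=z_0$ at $t=0$. Call the pair $(z_0,\rho)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $z_0$ is smooth, vanishes on $[0,1]$ and is constant on $[\rho,\infty)$;
\item a smooth solution with $a(u)>0$ exists near the closed region between $t=0$ and the incoming ray $\Gamma$ from $(0,\rho)$;
\item $\Gamma$ reaches the axis at a finite time $T$, and $u_*:=u(T,0)\in\mathcal I$.
\end{itemize}

\begin{lem}\label{onestep}
For each compact $\mathcal K\subset\mathcal I$ there are $h_0,C>0$ with the following property. Let $(z_0,\rho)$ be admissible with $u_*\in\mathcal K$, and let $0<|h|\le h_0$ and $\tau>0$. Then there are $\rho'\in(\rho,\rho+\tau)$ and a smooth monotone function $\chi$, equal to $0$ for $r\le\rho$ and to $h$ for $r\ge\rho'$, such that $(z_0+\chi,\rho')$ is admissible. Its time $T'$ and value $u_*'$ satisfy $T<T'<T+\tau$ and
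\[
C^{-1}h^2\le U(u_*)+h-U(u_*')\le Ch^2 .
\]
\end{lem}

\begin{proof}
We choose small numbers $\delta$, $\ell<\tau$ and $\omega<\ell$, in this order. Let $\chi$ pass from $0$ to $h$ on $[\rho,\rho+\omega]$. The solution below $\Gamma$ is unchanged. We use the labels $(\xi,\zeta)$ of Section 6.

\step{Step 1. A thin strip along $\Gamma$.}

Consider the strip $\rho\le\zeta\le\rho+\ell$, $0\le t\le T-\delta$, which stays away from the axis. In this step, constants may depend on $\delta$ and on the old solution, but not on $\chi$ or $\ell$.

By \eqref{out} and \eqref{mixed}, the unknowns $U,S,r,\log|r_\xi|$ satisfy differential equations in $\zeta$, starting from $\Gamma$ or from $t=0$. As long as they stay close to their starting values, the equations
\[
R_\xi=\kappa(S-U)^2\frac{r_\xi}r,\qquad(\log r_\zeta)_\xi=\kappa(R+S-2U)\frac{r_\xi}r
\]
bound first $R$ and then $\log r_\zeta$. In turn, the first group of unknowns changes by only $O(\ell)$. For small $\ell$ this closes a continuity argument. So $\partial u$ is bounded, and the solution is smooth in the whole strip.

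As in the proof of Lemma \ref{second}, the derivatives $(\kappa Y^2\sigma_\xi)_\zeta$ and $(\kappa X^2\sigma_\zeta)_\xi$ are bounded in the strip. Integrating the equations for $R$ and $S$, we see that $R-\chi(\zeta)$, $S$ and $U$ are uniformly Lipschitz on the slice $t=T-\delta$ of the strip. This slice has width comparable to $\ell$.

The old solution is smooth at $(T,0)$, where $R=S=U=U(u_*)$. Choose $\delta$ and then $\ell$ small. Then the following holds on the whole slice $t=T-\delta$, from the axis to the ray $\zeta=\rho+\ell$, uniformly in $\omega$:
\begin{equation}\label{slice}
\|R-U(u_*)-\chi\|_{V^1}+\|S-U(u_*)\|_{V^1}+\|U-U(u_*)\|_{V^1}\le|h|^3.
\end{equation}

\step{Step 2. Reflection at the axis.}

Constants now depend only on $a$ and $\mathcal K$. Put $c_*=\sqrt{a(u_*)}$. By \eqref{slice} and \eqref{XY}, on that slice
\[
w-u_*=\frac\chi{2c_*}+O(|h|^3),\qquad\frac z{c_*^2}=\frac\chi{2c_*}+O(|h|^3)\qquad\text{in }V^1.
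\]
Extend these data smoothly to all $r$, keeping their $V^2$ norms $O(|h|)$. Apply Theorems \ref{main} and \ref{apriori} to $u-u_*$, with initial time $T-\delta$, with time rescaled by $a(u_*)$, and with $\eta=C|h|$. Their constants are uniform for $u_*\in\mathcal K$. This continues the solution until the ray $\zeta=\rho+\ell$ reaches the axis.

The rays $\rho\le\zeta\le\rho+\omega$ reach the axis during an interval $[T,T+j]$. By Lemma \ref{strip}(c), $j\to0$ as $\omega\to0$. By the same lemma, for small $\omega$ the ray that arrives at time $T'=T+2j$ has a label $\rho'\in(\rho+\omega,\rho+\ell)$. We may also assume $2j<\min(\delta,\tau)$.

Let $F=\int Y^2|d\sigma|$ along this ray, from the slice to the axis. By \eqref{flux}, $F\le Ch^2$. For the lower bound, consider the segments of this ray with ranges $[T-2j,T]$ and $[T+j,T+\frac32j]$. By \eqref{rab}, each has length at least $\frac12$, and both lie in one segment of length at most $3$. Choose a point in each at which $Y^2\le2F$. By the last equation of \eqref{in}, the increment of $w$ between these points is $O(F^{1/2})$. By Theorem \ref{apriori}(a), the same increment equals $h/2c_*+O(h^2)$. Hence $F\ge C^{-1}h^2$ if $h_0$ is small.

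Finally, \eqref{in} and \eqref{slice} give
\[
U(u_*')=U(u_*)+h+O(|h|^3)-\int\kappa Y^2|d\sigma|.
\]
On this part of the ray, $\kappa$ is bounded above and below by positive constants. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Lemma \ref{onestep} with $h>0$ and then with $-h$. This adds a bump of height $h$ to $z_0$. If $h\le h_1(u_*)$, it lowers $U(u_*)$ by at least $c_1(u_*)h^2$ and keeps the value in $\mathcal I$. Here $h_1$ and $c_1$ are bounded below by positive constants on compact subsets of $\mathcal I$.

Start from $z_0=0$ and $\rho=T=1$, with value $u_0=0$. At stage $n\ge1$, add a bump of height
\[
h_n=\min\{\epsilon'n^{-1/2},\,h_1(u_{n-1})\},
\]
using $\tau=2^{-n-1}$ in both steps. We obtain increasing sequences $\rho_n,T_n\le2$ and decreasing values $u_n=u(T_n,0)$. Later bumps do not change the solution below the incoming ray from $(0,\rho_n)$.

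If $u_n$ had a limit in $\mathcal I$, then $h_n=\epsilon'n^{-1/2}$ for large $n$. The total decrease of $U(u_n)$ would then be infinite, a contradiction. So $u_n\to u_-$.

Let $z_0$ be the sum of all the bumps. It is continuous, supported in $[1,2]$, and smooth except at $\rho=\lim\rho_n$. The bumps have disjoint interiors, so
\[
\|z_0\|_{V^p}\le C\Big(\sum_nh_n^p\Big)^{1/p}\le C_p\epsilon',
\]
because $p>2$. The same bound holds for every finite partial sum. Taking $\epsilon'$ small and $g=z_0/r$ completes the proof.
\end{proof}

\end{document}
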